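\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,bm,hyperref,a4wide,cite}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PLR}{P_{\mathrm{LR}}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{Neutrino helicity flip by a Kerr black hole as Newtonian scattering, and flavor oscillations in gravitational waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study neutrino oscillations in two gravitational backgrounds analytically. First, we show that the angle of the helicity rotation in scattering off a Kerr black hole is exactly equal to the deflection angle in a Newtonian problem of two centers with an imaginary separation. This holds for any energy, black hole spin and orbit inclination. We obtain the spin-flip probability in closed form, together with an upper bound whose constant is optimal. At high energy, the flip amplitude is proportional to $m/E$ times the integral of the Weyl scalar $\Psi_2$ along the ray. Second, we find the damping of flavor oscillations in stochastic gravitational waves at a fixed detected energy. It grows quadratically with the distance, contrary to the saturation found earlier. Nevertheless, we bound the effect on measured flavor fractions by the ratio of the strain to the relative energy resolution. For supernova neutrinos it is below $10^{-11}$ rather than at the percent level.
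\end{abstract}

\section{Introduction}\label{sec:INTRO}

Gravity acts on both the spin and the flavor of a neutrino. The former effect is usually treated quasiclassically, with the spin transported along a geodesic~\cite{PomKhr98,Dvo13}. The latter one follows from the phases of the mass eigenstates~\cite{CarFul97}. Two applications were presented by Dvornikov in Ref.~\cite{Dvo25}. In the scattering of ultrarelativistic neutrinos off a rotating black hole (BH), gravity alone was found numerically to conserve the helicity, so that spin oscillations require a magnetized disk. Stochastic gravitational waves (GWs) were predicted to change the fluxes of supernova (SN) neutrinos by $(1-3)\%$.

The conservation of helicity at $m/E\to0$ was derived for weak fields in Ref.~\cite{Lam05}. An argument for this limit in a general metric was put forward in Ref.~\cite{Dvo22}. However, the later work~\cite{DekDvo25} regards only the Schwarzschild and the equatorial Kerr cases as proved, and lists the general proof as an open problem. At a finite $m/E$, the polarization of scattered fermions was studied for a nonrotating BH in Ref.~\cite{Dol06}. The flip probability for equatorial Kerr orbits was given in Ref.~\cite{Saa25}.

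The related problem for a gyroscope has a long history. Marck~\cite{Mar83} reduced the parallel transport in the Kerr metric to one quadrature. It was evaluated for unbound equatorial orbits in Ref.~\cite{Bin16} and for generic bound orbits in Ref.~\cite{Mee20}. The spin kick on generic scattering orbits was expressed as a series in the radial action in Ref.~\cite{GonShi24}, and computed there through the sixth order in the Newton constant. The recent progress on spinning bodies is described in Ref.~\cite{See26}.

It is also known that the Newtonian field of two centers with the imaginary separation $2\ii a$, or the Euler--Vinti field, resembles the Kerr field with the spin parameter $a$~\cite{Isr70,Wil09,EleApo19}. That correspondence is an analogy, and it does not reproduce relativistic orbits exactly.

The damping of flavor oscillations in stochastic GWs was derived in Ref.~\cite{Dvo21} for a neutrino with a constant momentum. The same damping rate was applied to the pulsar timing signal in Refs.~\cite{Lam23,Hel24}, where the need for a good energy resolution was noted. For a single coherent GW, the smallest detectable strain was estimated in Ref.~\cite{Hel24} to be of the order of the relative energy resolution.

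The present work improves both results of Ref.~\cite{Dvo25}. In Sec.~\ref{sec:SPIN}, we derive our main result, an exact map of the Kerr spin problem to the Euler--Vinti problem. Here the separation of the centers is set by the Carter constant rather than by $a$. To our knowledge, this map is new. It gives the flip probability and bounds on it for all scattering orbits and energies. In Sec.~\ref{sec:UR}, we find the leading term at high energy and include the accretion disk. In Sec.~\ref{sec:FLAV}, we recalculate the damping by stochastic GWs and bound its observable effect. Section~\ref{sec:CONCL} contains a summary. We use the units $G=c=\hbar=1$ and the signature $(+,-,-,-)$.

\section{Helicity flip in the scattering off a rotating BH}\label{sec:SPIN}

In this section, we reduce the gravitational spin evolution to a Newtonian problem and solve it. As in Ref.~\cite{Dvo25}, the four velocity $U^\mu$ and the spin $S^\mu$ obey
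\begin{equation}\label{eq:model}
  \frac{\mathrm{D}U^\mu}{\dd\tau}=0,\qquad \frac{\mathrm{D}S^\mu}{\dd\tau}=0
\end{equation}
in the absence of a disk. No further approximation is made in this section.

We choose an orthonormal triad which is orthogonal to $U^\mu$ and is parallel transported along the orbit. A four vector orthogonal to $U^\mu$ is represented by its components in this triad and written in boldface. Then $\mathbf{A}\cdot\mathbf{B}=-A^\mu B_\mu$, and $\mathrm{D}/\dd\tau$ becomes the ordinary derivative, denoted by a dot. The spin is a constant unit vector $\bm{\zeta}$.

Let $\xi=\partial_t$ be the stationary Killing vector, $\gamma=\xi^\mu U_\mu=E/m>1$, and $p=\sqrt{\gamma^2-1}$. The vector
\begin{equation}\label{eq:v}
  v^\mu=\gamma U^\mu-\xi^\mu
\end{equation}
is orthogonal to $U^\mu$. Far from the BH, $U^\mu=(\gamma,p\,\vec n)$ and $v^\mu/p=(p,\gamma\,\vec n)$, which is the spin vector of a right-handed particle. Thus the limits $\mathbf{v}_\pm$ at $\tau\to\pm\infty$, which exist by Eq.~\eqref{eq:J} below, have the length $p$ and define the helicity axes. An incoming left-handed neutrino has $\bm{\zeta}=-\mathbf{v}_-/p$. The probability to find it right-handed after the scattering is
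\begin{equation}\label{eq:Pgen}
  \PLR=\frac12\left(1-\frac{\mathbf{v}_+\cdot\mathbf{v}_-}{p^2}\right)
  =\frac{|\mathbf{v}_+-\mathbf{v}_-|^2}{4p^2}.
\end{equation}

We describe a BH with the mass $M$ and the spin parameter $0\le a\le M$ in the Boyer--Lindquist coordinates and put
\begin{equation}
  y=a\cos\theta,\quad z=r+\ii y,\quad \Sigma=|z|^2,\quad \Delta=r^2-2Mr+a^2 .
\end{equation}
The Kerr metric has the orthonormal coframe
\begin{align}\label{eq:frame}
  e^0&=\sqrt{\Delta/\Sigma}\,(\dd t-a\sin^2\theta\,\dd\phi), &
  e^1&=\sqrt{\Sigma/\Delta}\,\dd r, \notag\\
  e^2&=\sqrt{\Sigma}\,\dd\theta, &
  e^3&=\frac{\sin\theta}{\sqrt\Sigma}\left[(r^2+a^2)\dd\phi-a\,\dd t\right].
\end{align}
Let $j$ be the axial angular momentum and $K$ the Carter constant, both for a unit mass. The frame components of the velocity are~\cite{Car68}
\begin{equation}\label{eq:u}
  u^0=\frac{A_r}{\sqrt{\Sigma\Delta}},\quad
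  u^1=\pm\sqrt{\frac{R}{\Sigma\Delta}},\quad
  u^2=\pm\sqrt{\frac{\Theta}{\Sigma}},\quad
  u^3=\frac{j-a\gamma\sin^2\theta}{\sqrt\Sigma\,\sin\theta},
\end{equation}
where
\begin{align}
  A_r&=\gamma(r^2+a^2)-aj, & R&=A_r^2-\Delta(K+r^2), \notag\\
  A_\theta&=a(j-a\gamma\sin^2\theta), &
  \Theta&=K-y^2-\frac{(j-a\gamma\sin^2\theta)^2}{\sin^2\theta}.
\end{align}
Note that $A_r+A_\theta=\gamma\Sigma$.

We need one more standard property of this metric (see, e.g., Ref.~\cite{Fro17}). The Killing--Yano form $f=y\,e^1\wedge e^0+r\,e^2\wedge e^3$ and its dual $\hat f=r\,e^1\wedge e^0-y\,e^2\wedge e^3$ satisfy
\begin{equation}\label{eq:KY}
  \nabla_{(\lambda}f_{\mu)\nu}=0,\qquad
  \nabla_\lambda\hat f_{\mu\nu}=\xi_\mu g_{\lambda\nu}-\xi_\nu g_{\lambda\mu}.
\end{equation}

Contracting $U^\mu$ with the first index of $e^1\wedge e^0$ and $e^2\wedge e^3$, we get the vectors with the frame components $X=(u^1,u^0,0,0)$ and $Y=(0,0,u^3,-u^2)$. They are orthogonal to $U^\mu$. By Eq.~\eqref{eq:u},
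\begin{equation}\label{eq:XY}
  \mathbf{X}^2=\frac{K+r^2}{\Sigma},\quad
  \mathbf{Y}^2=\frac{K-y^2}{\Sigma},\quad
  \mathbf{X}\cdot\mathbf{Y}=0,\quad
  (\mathbf{X}+\ii\mathbf{Y})^2=1 .
\end{equation}
The vectors $U^\mu\hat f_{\mu\nu}$ and $U^\mu f_{\mu\nu}$ are then $\mathbf{x}=r\mathbf{X}-y\mathbf{Y}$ and $\mathbf{l}=y\mathbf{X}+r\mathbf{Y}$. Contracting Eq.~\eqref{eq:KY} with $U^\lambda U^\mu$ and using Eq.~\eqref{eq:XY}, we find that
\begin{equation}\label{eq:xdot}
  \dot{\mathbf{x}}=\mathbf{v},\qquad \dot{\mathbf{l}}=0,\qquad \mathbf{l}^2=K .
\end{equation}
Hence the helicity axis is the tangent to a curve $\mathbf{x}(\tau)$ in the Euclidean space. Moreover, a point of this curve determines $r$ and $y$, since
\begin{equation}\label{eq:w}
  \mathbf{w}\equiv\mathbf{x}+\ii\mathbf{l}=z(\mathbf{X}+\ii\mathbf{Y}),\qquad \mathbf{w}^2=z^2 .
\end{equation}

To find the acceleration, we differentiate the one-form $\xi^\flat=\dd t-(2Mr/\Sigma)(\dd t-a\sin^2\theta\,\dd\phi)$. The result is
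\begin{equation}
  \tfrac12\dd\xi^\flat=\mathcal{E}\,e^1\wedge e^0+\mathcal{H}\,e^2\wedge e^3,
  \qquad \mathcal{E}-\ii\mathcal{H}=\frac{M}{z^2}.
\end{equation}
The Killing equation gives $\nabla_\mu\xi_\nu=\tfrac12(\dd\xi^\flat)_{\mu\nu}$. Thus Eq.~\eqref{eq:v} implies that
\begin{equation}\label{eq:vdot}
  \dot{\mathbf{v}}=-\mathcal{E}\mathbf{X}-\mathcal{H}\mathbf{Y}
  =-M\re\frac{\mathbf{X}+\ii\mathbf{Y}}{z^2}=-M\re\frac{\mathbf{w}}{z^3}.
\end{equation}
Equations~\eqref{eq:xdot}, \eqref{eq:w} and~\eqref{eq:vdot} combine into the closed equation
\begin{equation}\label{eq:Newton}
  \boxed{\;\ddot{\mathbf{x}}=\frac{\partial}{\partial\mathbf{x}}\,
  \re\frac{M}{\sqrt{(\mathbf{x}+\ii\mathbf{l})^2}}\;}
\end{equation}
where the root has a positive real part.

Equation~\eqref{eq:Newton} is the Newton law for a particle attracted by two masses $M/2$ at the points $\pm\ii\mathbf{l}$. By Eq.~\eqref{eq:Pgen}, \emph{$\PLR=\sin^2(\alpha/2)$, where $\alpha$ is the deflection angle of this Newtonian particle, whose speed at infinity is $p$}. This explains the conservation of helicity. When $E/m$ grows, the neutrino speed saturates and the deflection of its orbit stays finite. The auxiliary particle becomes arbitrarily fast, and its path straightens.

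Now we calculate $\alpha$ for an arbitrary scattering orbit, i.e.\ one which comes from infinity, turns at a radius $r_0$ outside the horizon, and escapes. Two inequalities are needed. At the turning point, $A_r=\sqrt{\Delta(K+r_0^2)}$, $\Delta\le(r_0-M)^2$, and $r_0>M$. Everywhere on the orbit, $|A_\theta|\le a\sqrt{K-y^2}$ because $\Theta\ge0$. Therefore, at the turning point,
\begin{equation*}
  \gamma r_0^2\le A_r+A_\theta\le(r_0-M)\sqrt{K+r_0^2}+M\sqrt K\le r_0\sqrt{K+r_0^2},
\end{equation*}
which means that
\begin{equation}\label{eq:Kmin}
  K\ge p^2r_0^2 .
\end{equation}
Next, consider the constant
\begin{equation}\label{eq:C}
  C=\gamma(K-a^2)+aj=\gamma(K+r^2)-A_r=\gamma(K-y^2)+A_\theta .
\end{equation}
Its second form, taken at $r_0$, shows that $C>0$. Its third form then shows that $K-y^2$ is bounded away from zero.

We introduce the cylindrical coordinates about $\mathbf{l}$. Equation~\eqref{eq:w} gives $\mathbf{x}\cdot\mathbf{l}=ry$ and $\mathbf{x}^2=K+r^2-y^2$. The distance $\rho$ from the axis thus obeys $K\rho^2=(K+r^2)(K-y^2)$ and never vanishes. The azimuthal unit vector is orthogonal to $\mathbf{X}$ and $\mathbf{Y}$. Its frame components are $N=(\kappa u^0,\kappa u^1,u^2/\kappa,u^3/\kappa)$, where $\kappa=|\mathbf{Y}|/|\mathbf{X}|$. The azimuthal velocity is $\mathbf{v}\cdot\mathbf{N}=\xi_\mu N^\mu=(\kappa A_r+A_\theta/\kappa)/\Sigma$. Dividing it by $\rho$ and using Eq.~\eqref{eq:C}, we obtain the total change of the azimuth,
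\begin{equation}\label{eq:psi}
  \psi=C\sqrt K\int_0^\Lambda\left(\frac{1}{K-y^2}-\frac{1}{K+r^2}\right)\dd\lambda,
  \qquad
  \Lambda=2\int_{r_0}^\infty\frac{\dd r}{\sqrt R},
\end{equation}
where $\dd\lambda=\dd\tau/\Sigma$. Both terms are elliptic integrals since $(\dd r/\dd\lambda)^2=R$ and $(\dd\theta/\dd\lambda)^2=\Theta$. The angle $\psi$ coincides with the phase found by Marck~\cite{Mar83}.

At $\tau\to\pm\infty$, the unit vector $\mathbf{x}/|\mathbf{x}|$ tends to $\pm\mathbf{v}_\pm/p$. Its component along $\mathbf{l}$ tends to $y_\pm/\sqrt K$, where $y_\pm=a\cos\theta_\pm$, and $\theta_-$ and $\theta_+$ are the polar angles of the source and the observer. Equation~\eqref{eq:Pgen} then gives the exact probability,
\begin{equation}\label{eq:Pexact}
  \PLR=\frac12\left[1+\frac{y_-y_++\sqrt{(K-y_-^2)(K-y_+^2)}\,\cos\psi}{K}\right].
\end{equation}

The size of $\PLR$ is hidden in Eq.~\eqref{eq:Pexact} by cancellations, but it is seen from the Newtonian force. By Eq.~\eqref{eq:vdot}, $|\dot{\mathbf{v}}|\le M|\mathbf{X}|/\Sigma$. By Eqs.~\eqref{eq:XY} and~\eqref{eq:Kmin}, $\mathbf{X}^2\le1+K/r_0^2\le\gamma^2K/(pr_0)^2$. Hence
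\begin{equation}\label{eq:J}
  J\equiv\int_{-\infty}^{\infty}|\dot{\mathbf{v}}|\,\dd\tau\le\frac{\gamma}{p}\,\frac{M\Phi}{r_0},
  \qquad \Phi=\sqrt K\Lambda .
\end{equation}
The quantity $\Phi$ measures the winding of the orbit. At $a=0$, it is the total angle swept in the orbital plane. We also have $|\mathbf{v}_+-\mathbf{v}_-|\le J$ and $\mathbf{l}\cdot(\mathbf{v}_+-\mathbf{v}_-)=p(y_++y_-)$. Thus, for every scattering orbit and every $E>m$,
\begin{equation}\label{eq:bounds}
  \frac{a^2(\cos\theta_-+\cos\theta_+)^2}{4K}\le\PLR\le
  \left[\frac{mE}{2(E^2-m^2)}\,\frac{M\Phi}{r_0}\right]^2 .
\end{equation}

The upper bound proves, with an explicit error, the conservation of helicity which was left open in Ref.~\cite{DekDvo25}. Since $r_0>M$, a neutrino with $m=0.1\,\text{eV}$ and $E=10\,\text{MeV}$ has $\PLR<3\times10^{-17}\,\Phi^2$ for any BH mass and spin, including orbits which enter the ergosphere. The lower bound shows that, for $a\neq0$ and $m\neq0$, the helicity is never conserved exactly unless $\theta_+=\pi-\theta_-$.

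\section{Spin oscillations of ultrarelativistic neutrinos}\label{sec:UR}

In this section, we find the leading term of $\PLR$ at $E\gg m$. Then we add the interactions with an accretion disk.

We fix the direction of incidence and the impact vector, i.e.\ $\theta_-$, $j/p$, and the initial value of $\Sigma\dot\theta/p$. We suppose that the null ray with these data is scattered, and let $p\to\infty$. We put $s=p\tau$, with $s=0$ at the turning point. In the limit, $s$ is the affine parameter of the null ray, whose tangent $k^\mu$ obeys $k^\mu\xi_\mu=1$. The constants in the estimates below depend on this ray but not on $p$.

First, we check that the orbit depends smoothly on $\epsilon=p^{-2}$. As functions of $p\lambda$, both $1/r$ and $\cos\theta$ obey second order equations with polynomial right hand sides. Their coefficients and initial data are smooth at $\epsilon=0$. The function $1/r$ leaves zero and returns to it with the slopes $\pm1$, so the finite range $p\Lambda$ is smooth in $\epsilon$ as well. Therefore $K/p^2$, $r_0$, $\Phi$, and
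\begin{equation}\label{eq:I}
  I=M\int\frac{\dd s}{z^3}=M\int\frac{\bar z}{z^2}\,p\,\dd\lambda
\end{equation}
differ from their null values by $O(p^{-2})$. In particular, $J=O(1)$. The integral $\int|s|\,\Sigma^{-3/2}\dd s$ is also $O(1)$, because $|\dd r/\dd s|\to1$ at large $r$ uniformly in small $\epsilon$.

Let $\mathbf{n}$ be the unit vector along $\mathbf{v}_*=(\mathbf{v}_++\mathbf{v}_-)/2$, and let $\Pi$ be the projector orthogonal to it. The difference $\mathbf{v}_+-\mathbf{v}_-$ is unchanged by $\Pi$ since $|\mathbf{v}_+|=|\mathbf{v}_-|$. On the whole orbit, $|\mathbf{v}-\mathbf{v}_*|\le J$. Thus $|\Pi(\mathbf{w}-\mathbf{w}_0)|\le J|s|/p$, where the subscript $0$ refers to $s=0$. Integrating Eq.~\eqref{eq:vdot}, we get
\begin{equation}\label{eq:kick}
  \mathbf{v}_+-\mathbf{v}_-=-\frac1p\,\Pi\re(I\mathbf{w}_0)+O(p^{-2}).
\end{equation}
Equation~\eqref{eq:w} gives $\mathbf{v}_0\cdot\mathbf{w}_0=z_0\dot z_0=O(p)$. Since $|\mathbf{w}_0|=O(p)$ and $|\mathbf{v}_*|\ge p-J$, it follows that $\mathbf{n}\cdot\mathbf{w}_0=O(1)$. Hence
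\begin{equation}\label{eq:norm}
  |\Pi\re(I\mathbf{w}_0)|^2=\tfrac12|I|^2(2K+r_0^2-y_0^2)+\tfrac12\re(I^2z_0^2)+O(1)=K|I|^2+O(1).
\end{equation}
The Weyl scalar of the Kerr metric is $\Psi_2=-M/\bar z^3$. Equations~\eqref{eq:Pgen}, \eqref{eq:kick} and~\eqref{eq:norm} therefore yield
\begin{equation}\label{eq:Weyl}
  \boxed{\;\PLR=\frac{m^2b^2}{4E^2}\left|\int_{-\infty}^{\infty}\Psi_2\,\dd s\right|^2+O\!\left(\frac{m^4}{E^4}\right)\;}
\end{equation}
where $b^2=\lim K/p^2$ and the integral is taken along the null ray. The field is not assumed to be weak here.

If $r_0>\sqrt3\,a$, then $\re z^{-3}>0$ along the ray, and the leading term in Eq.~\eqref{eq:Weyl} is nonzero. For a distant passage, $b$ is the impact parameter and $\PLR\approx(mM/Eb)^2$. At $a=0$, we have $b|I|=\int(M/r)\,\dd\phi$, with $\phi$ measured in the orbital plane. The ratio of this integral to $M\Phi/r_0$ tends to one as the ray approaches the photon sphere. Thus neither the power of $m/E$ nor the constant in the upper bound in Eq.~\eqref{eq:bounds} can be improved.

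Now let the neutrino have the magnetic moment $\mu$ and cross a disk of a finite size. The electromagnetic field $F_{\mu\nu}$ and the matter vector $G^\mu$ of Ref.~\cite{Dvo13} are taken to be Lipschitz continuous and to vanish outside the disk. In our triad, the spin equation of Refs.~\cite{Dvo13,Dvo25} reads
\begin{equation}\label{eq:disk}
  \dot{\bm{\zeta}}=2\bm{\zeta}\times\left(\mu\mathbf{B}+\frac{G_\mathrm{F}}{\sqrt2}\,\mathbf{g}\right),
\end{equation}
where $B^\mu=\tilde F^{\mu\nu}U_\nu$ is the magnetic field in the rest frame and $g^\mu=(G^\nu U_\nu)U^\mu-G^\mu$.

The vector $g^\mu-(G^\nu U_\nu/\gamma)v^\mu=(G^\nu U_\nu/\gamma)\xi^\mu-G^\mu$ has a bounded norm, so $\mathbf{g}=p\,(G^\nu k_\nu)\mathbf{n}+O(1)$. Both $|\mathbf{B}|$ and $\mathbf{B}\cdot\mathbf{v}=B^\mu\xi_\mu$ are $O(p)$, so $\mathbf{B}\cdot\mathbf{n}=O(1)$. Inside the disk, $\mathbf{w}=\mathbf{w}_0+O(1)$. Together with $\mathbf{w}_0^2=O(1)$ and $\mathbf{n}\cdot\mathbf{w}_0=O(1)$, this gives $\mathbf{w}/\sqrt K=\mathbf{e}_1+\ii\mathbf{e}_2+O(1/p)$, where $(\mathbf{e}_1,\mathbf{e}_2,\mathbf{n})$ is a constant orthonormal basis. It is right-handed, as is $(\mathbf{X},\mathbf{Y},\mathbf{N})$, because $\mathbf{v}\cdot\mathbf{N}>0$. In this basis, Eq.~\eqref{eq:disk} is equivalent, up to terms $O(1/p)$, to
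\begin{equation}\label{eq:Schr}
  \ii\frac{\dd}{\dd s}\begin{pmatrix}\nu_\mathrm{R}\\ \nu_\mathrm{L}\end{pmatrix}
  =\begin{pmatrix}-V/2&-\mu\bar{\mathcal{B}}\\ -\mu\mathcal{B}&V/2\end{pmatrix}
  \begin{pmatrix}\nu_\mathrm{R}\\ \nu_\mathrm{L}\end{pmatrix},
  \qquad
  \begin{aligned}
    V&=\sqrt2\,G_\mathrm{F}G^\mu k_\mu,\\
    \mathcal{B}&=-b^{-1}k^\lambda(\hat f+\ii f)_{\lambda\mu}\tilde F^{\mu\nu}k_\nu .
  \end{aligned}
\end{equation}
The disk occupies a bounded range of $s$, and $\mathbf{v}_\pm/p=\mathbf{n}+O(1/p)$. Hence the helicity amplitudes obtained from Eq.~\eqref{eq:Schr} have the error $O(m/E)$.

The gravitational precession term, which was integrated numerically in Refs.~\cite{Dvo25,DekDvo25}, is absent in Eq.~\eqref{eq:Schr}. It is absorbed in the phase of the algebraic expression $\mathcal{B}$. The same phase appears in the Walker--Penrose transport of the photon polarization~\cite{WalPen70}.

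\section{Flavor oscillations in stochastic GWs}\label{sec:FLAV}

In this section, we calculate the oscillation phase in GWs at a given detected energy and apply it to SN neutrinos. As in Refs.~\cite{Dvo25,Dvo21}, we work to the first order in the strain and in the squared masses.

We substitute $S_a=S_0+m_a^2S_1$ in the Hamilton--Jacobi equation $g^{\mu\nu}\partial_\mu S_a\partial_\nu S_a=m_a^2$. Then $\partial^\mu S_0$ is a null momentum and $\partial^\mu S_0\,\partial_\mu S_1=1/2$. This gives the known phase difference~\cite{CarFul97},
\begin{equation}\label{eq:phase}
  \varphi_{ab}=\frac{\Delta m_{ab}^2D}{2E}.
\end{equation}
Here $E$ is the energy measured by the detector, and $D$ is the affine length of the null ray normalized to the unit energy at the detector. The length $D$ is independent of the coordinates, the masses, and $E$.

Consider the metric $\dd t^2-(\delta_{ij}+h_{ij})\dd x^i\dd x^j$ with a transverse traceless $h_{ij}$. A freely falling source and detector stay at rest at the coordinate distance $L$ along the unit vector $\vec n$. We label the points of the ray by $\sigma\in[0,1]$, starting at the source, and put $\chi=h_{ij}n^in^j/2$. The null condition gives $\dd t=(1+\chi)L\,\dd\sigma$. The geodesic equation gives $\dd\ln E(t)/\dd t=-\partial_t\chi$ for the local energy. Since $D=\int\dd t\,E/E(t)$, we find that
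\begin{equation}\label{eq:delta}
  \delta\equiv\frac DL-1
  =\int_0^1\left(\chi-L\int_\sigma^1\partial_t\chi\,\dd\sigma'\right)\dd\sigma
  =\int_0^1\left(\chi-L\sigma\,\partial_t\chi\right)\dd\sigma .
\end{equation}
The last term is due to the change of the neutrino energy by GWs. It is absent in Refs.~\cite{Dvo25,Dvo21}, where the phase is written in terms of the unperturbed momentum.

Take a plane GW with the frequency $f$, which propagates at the angle $\vartheta$ to $\vec n$. We put $\eta=2\pi fL$ and $q=1-\cos\vartheta$. Along the ray, $\chi=\chi_\mathrm{d}\,e^{\ii\eta q(1-\sigma)}$ and $L\partial_t\chi=-\ii\eta\chi$, where $\chi_\mathrm{d}$ is the value at the detector. Equation~\eqref{eq:delta} becomes
\begin{equation}\label{eq:transfer}
  \delta=\chi_\mathrm{d}\,\frac{(1+q)\beta-1}{q},\qquad \beta=\frac{e^{\ii\eta q}-1}{\ii\eta q}.
\end{equation}

We suppose that the background is stationary, isotropic, unpolarized and Gaussian, with $\langle h_{ij}h_{ij}\rangle=2\int h_c^2(f)\,\dd\ln f$. Different frequencies and directions are uncorrelated. Each polarization has the variance $h_c^2/2$ per unit $\ln f$, so the variance of $\chi_\mathrm{d}$ is distributed as $\tfrac18h_c^2\sin^4\vartheta\,\dd\ln f\,\dd q/2$. Using $\sin^2\vartheta=q(2-q)$, we get
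\begin{equation}\label{eq:var}
  \langle\delta^2\rangle=\int h_c^2(f)\,\mathcal{R}(2\pi fL)\,\dd\ln f,\qquad
  \mathcal{R}(\eta)=\frac1{16}\int_0^2(2-q)^2\,|(1+q)\beta-1|^2\,\dd q .
\end{equation}
Expanding the modulus, we have $16\mathcal{R}=8/3+T_1-T_2$, where
\begin{align*}
  T_1&=2\int_0^2(2-q)^2(1+q)^2\,\frac{1-\cos\eta q}{\eta^2q^2}\,\dd q\\
  &=\frac{8\,\mathrm{Si}(2\eta)}{\eta}+\frac{8\,\mathrm{Cin}(2\eta)+4\cos2\eta-56/3}{\eta^2}
  +\frac{6\sin2\eta}{\eta^3}-\frac{4(1+\cos2\eta)}{\eta^4}+\frac{4\sin2\eta}{\eta^5},\\
  T_2&=2\int_0^2(2-q)^2(1+q)\,\frac{\sin\eta q}{\eta q}\,\dd q
  =\frac{8\,\mathrm{Si}(2\eta)}{\eta}+\frac{4\cos2\eta}{\eta^2}+\frac{2\sin2\eta}{\eta^3}-\frac{4(1-\cos2\eta)}{\eta^4}.
\end{align*}
Here $\mathrm{Si}$ is the sine integral and $\mathrm{Cin}(x)=\int_0^x(1-\cos t)\,\dd t/t$. Thus
\begin{equation}\label{eq:R}
  \mathcal{R}(\eta)=\frac16+\frac{3\,\mathrm{Cin}(2\eta)-7}{6\eta^2}
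  +\frac{\sin2\eta}{4\eta^3}-\frac{\cos2\eta}{2\eta^4}+\frac{\sin2\eta}{4\eta^5}.
\end{equation}
The poles at $\eta=0$ cancel, leaving $\mathcal{R}=1/15+3\eta^2/140+\dots$. At large $\eta$, $\mathcal{R}\to1/6$.

Since $\delta$ is Gaussian, the ensemble average multiplies each interference term by $e^{-\Gamma_{ab}}$, where
\begin{equation}\label{eq:Gamma}
  \Gamma_{ab}=\frac12\left(\frac{2\pi L}{L_{ab}}\right)^2\int h_c^2(f)\,\mathcal{R}(2\pi fL)\,\dd\ln f,
  \qquad L_{ab}=\frac{4\pi E}{|\Delta m^2_{ab}|}.
\end{equation}
The exponent used so far, as written in Eq.~(24) of Ref.~\cite{Hel24}, has the same form with $\mathcal{R}$ replaced by $3\sin^2(\eta/2)/(16\eta^2)$. It saturates at large $L$, whereas Eq.~\eqref{eq:Gamma} grows as $L^2$. The growth comes from the term $-\chi_\mathrm{d}/q$ in Eq.~\eqref{eq:transfer}. This is the shift of the detected energy by the local GW, known in pulsar timing as the Earth term~\cite{Det79}. Note that the ensemble average describes observations which last longer than the GW periods. In a short burst, $\delta$ has a single value.

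A large $\Gamma_{ab}$ does not imply a measurable effect. Let the flavor ratios at the source be independent of the energy, as in Ref.~\cite{Dvo25}. By Eq.~\eqref{eq:phase}, the probability to detect a given flavor is a function $P(D/E)$ with values in $[0,1]$. A detector measures
\begin{equation}
  \bar P(D)=\int W(u)\,P(De^{-u})\,\dd u,\qquad u=\ln E,\qquad \int W\,\dd u=1,
\end{equation}
where $W$ combines the spectrum at the detector, the cross section and the energy response. We compare the cases with and without GWs at the same $W$, i.e.\ we set aside the flavor blind changes of the flux. Put $\varepsilon=\ln(D/L)$. Shifting the integration variable, we have
\begin{equation*}
  \bar P(D)-\bar P(L)=\int\left[W(u+\varepsilon)-W(u)\right]\left[P(Le^{-u})-\tfrac12\right]\dd u ,
\end{equation*}
where $1/2$ can be subtracted since the first bracket integrates to zero. Therefore
\begin{equation}\label{eq:nogo}
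  |\bar P(D)-\bar P(L)|\le\frac{|\varepsilon|}{2}\int|W'(u)|\,\dd u
  =\frac{|\ln(1+\delta)|}{\sqrt{2\pi}\,\sigma_E}.
\end{equation}
The last equality is for a Gaussian $W$ with the relative energy width $\sigma_E$. This bound does not involve the masses, the mixing, or the number of flavors. It holds in each realization of GWs, and hence can be averaged over the time or over the ensemble. It turns the estimate made in Ref.~\cite{Hel24} for a coherent GW into an inequality which covers stochastic GWs as well.

We apply these results to the example of Refs.~\cite{Dvo25,Dvo21}, in which $L=10\,\text{kpc}$, $L_{21}=330\,\text{km}$, and $\Omega_\mathrm{GW}=2\pi^2f^2h_c^2/(3H_0^2)=10^{-9}$ above $f_{\min}=10^{-10}\,\text{Hz}$. Here $\eta>600$, so $\mathcal{R}\approx1/6$. With $H_0=2.3\times10^{-18}\,\text{s}^{-1}$, we obtain
\begin{equation}
  \langle\delta^2\rangle\approx\frac{H_0^2\,\Omega_\mathrm{GW}}{8\pi^2f_{\min}^2}\approx(8\times10^{-14})^2,
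  \qquad \Gamma_{21}\approx10^5,
\end{equation}
instead of $\Gamma_{21}=0.08$ in Ref.~\cite{Dvo21}. At $\sigma_E=1\%$, Eq.~\eqref{eq:nogo} limits the root mean square change of any flavor fraction to $4\times10^{-12}$. A change of $1\%$ would require $\sigma_E\lesssim3\times10^{-12}$. The percent level effect of Ref.~\cite{Dvo25} therefore does not survive in a realistic detector.

\section{Conclusion}\label{sec:CONCL}

We have obtained analytic results for the two problems considered in Ref.~\cite{Dvo25}.

In Sec.~\ref{sec:SPIN}, we have shown that the helicity axis of a neutrino in the Kerr metric is the velocity of a Newtonian particle obeying Eq.~\eqref{eq:Newton}. This has given the exact probability in Eq.~\eqref{eq:Pexact} and the bounds in Eq.~\eqref{eq:bounds} for all scattering orbits and energies. The conservation of helicity, seen earlier in simulations, is their limit at $m/E\to0$.

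In Sec.~\ref{sec:UR}, we have expressed the leading deviation from this limit through the Weyl scalar in Eq.~\eqref{eq:Weyl}, and have shown that the upper bound is optimal. We have also eliminated the gravitational term from the Hamiltonian for spin oscillations in a disk. All these statements refer to the quasiclassical model, in which the spin-curvature force and diffraction are neglected.

In Sec.~\ref{sec:FLAV}, we have found the response of the oscillation phase to stochastic GWs in Eq.~\eqref{eq:R}, including the change of the neutrino energy. The damping at a fixed detected energy is much stronger than previously obtained. Its influence on the measured flavor composition of SN neutrinos is nevertheless negligible owing to Eq.~\eqref{eq:nogo}.

\end{document}
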